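\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\git}{/\!\!/}

\theoremstyle{plain}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\numberwithin{equation}{subsection}

\begin{document}

\title{Lusztig's map for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
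For every quiver and in every characteristic we determine when Lusztig's
map embeds a Nakajima quiver variety into the scheme of representations of
Lusztig's algebra, and we compute the fibers of this map. In type $ADE$ it
is a closed immersion in all characteristics, including the bad ones. The
proof identifies quiver varieties with schemes of determinants of
preprojective algebras. It also shows that in characteristic zero all
quiver schemes are reduced.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Lusztig \cite{L1,L2} attached to a quiver an associative algebra, together
with a map $\vartheta$ from Nakajima's affine quiver variety \cite{N} to
the scheme of representations of this algebra. He proved that $\vartheta$
is finite and injective in type $ADE$. It is a closed immersion in type $A$
by Maffei \cite{M}, and in all $ADE$ types by Malkin, Ostrik and Vybornov
\cite[Theorem 5.2]{MOV}. These results are in characteristic zero. The
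proof in \cite{MOV} rests on two facts: invariants are generated by traces,
and cycles in the preprojective algebra are sums of commutators. The first
fails in positive characteristic. The second fails outside finite type, and
also at bad primes \cite{S}.

In this paper we drop the hypotheses on both the quiver and the field. We
give a necessary and sufficient condition for $\vartheta$ to be a closed
immersion of Nakajima's variety (Theorem \ref{Immersion}), and we describe
the fibers of $\vartheta$ in general (Theorem \ref{Fibers}).

\subsection{}\label{Definitions}
Let $k$ be an algebraically closed field of any characteristic. Let $Q$ be
a finite quiver with vertex set $I$; loops and multiple arrows are allowed.
Let $\oQ$ be its double and put
$\theta=\sum_{a\in Q}(aa^*-a^*a)\in k\oQ$. Paths are composed like maps.
Fix $\lambda\in k^I$ and finite dimensional $I$-graded spaces $D$ and $V$.
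We work with the following objects.
\begin{itemize}
\item
The deformed preprojective algebra $\Pi^\lambda=k\oQ/(\theta-\lambda)$.
\item
Lusztig's algebra $L^\lambda$, which is the space $k\oQ$ with the product
$f\circ f'=f(\theta-\lambda)f'$, and the affine scheme $\fL_{D,\lambda}$ of
its graded representations in $D$. This scheme need not be of finite type.
\item
The space $N_{D,V}$ of triples $(x,p,q)$, where $x$ is a representation of
$\oQ$ in $V$, and $p:D\to V$, $q:V\to D$ are graded maps. The equation
$x(\theta-\lambda)=pq$ defines a subscheme $Z_{D,V,\lambda}$ of it.
\item
The quiver scheme $\fN_{D,V,\lambda}=\Spec k[Z_{D,V,\lambda}]^{GL(V)}$. The
associated reduced scheme $\fN^{\red}_{D,V,\lambda}$ is Nakajima's variety.
\end{itemize}
Lusztig's map is
\[
\vartheta:\fN_{D,V,\lambda}\to\fL_{D,\lambda},\qquad
\vartheta(x,p,q)(f)=q\,x(f)\,p .
\]

\subsection{}\label{Immersion}
Our first theorem says that imaginary roots are the only obstruction to an
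embedding.

\begin{theorem}
For arbitrary $k$, $Q$, $D$, $V$, $\lambda$ the following are equivalent.
\begin{enumerate}
\item[(a)] The map $\vartheta:\fN^{\red}_{D,V,\lambda}\to\fL_{D,\lambda}$
is a closed immersion.
\item[(b)] Its fibers over $k$-points are finite.
\item[(c)] There is no imaginary root $\beta$ of $Q$ such that
$0<\beta\le\dim V$, $\lambda\cdot\beta=0$, and $\fN_{D,V'',\lambda}$ is
non-empty for $\dim V''=\dim V-\beta$.
\end{enumerate}
In particular, if $Q$ is of type $ADE$ then \textup{(a)} holds in every
characteristic.
\end{theorem}

For $\lambda=0$, condition (c) just says that no positive imaginary root is
$\le\dim V$. For any $\lambda$ it is a condition on roots, since
\cite[Theorem 4.4]{CB1} decides when a quiver variety is non-empty.

\subsection{}\label{Fibers}
The second theorem holds whether or not (c) does.

\begin{theorem}
Every non-empty scheme-theoretic fiber of
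$\vartheta:\fN^{\red}_{D,V,\lambda}\to\fL_{D,\lambda}$ over a $k$-point is
isomorphic to an unframed variety $\fN^{\red}_{0,V',\lambda}$ with
$V'\subset V$. If $Q$ is of affine type and $\lambda=0$, it is a symmetric
power of the Kleinian singularity of $Q$.
\end{theorem}

The space $V'$ is specified in \ref{FiberProof}. By the Kleinian
singularity we mean the unframed quiver variety of the minimal imaginary
root. The affine case confirms an expectation stated in the Remark
following \cite[Theorem 5.2]{MOV}.

\subsection{}\label{Reduced}
Both theorems are deduced from a third one, in which traces are replaced
by determinants in the sense of Chenevier \cite{Ch} (see
\ref{Determinants}).

\begin{theorem}
Let $Q$ be an arbitrary quiver.
\begin{enumerate}
\item[(a)] The variety $\fN^{\red}_{0,V,\lambda}$ represents the functor of
determinants of $\Pi^\lambda$ of dimension $\dim V$.
\item[(b)] The scheme $\fN_{D,V,\lambda}$ is reduced if $\charac k=0$. It
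is reduced in any characteristic if $Z_{D,V,\lambda}$ has the expected
dimension $\dim N_{D,V}-\dim GL(V)$ \textup{(}one more if $D=0$\textup{)}.
\end{enumerate}
\end{theorem}

So in the cases listed in (b), Theorems \ref{Immersion} and \ref{Fibers}
hold for the scheme $\fN_{D,V,\lambda}$ itself.

Reducedness in characteristic zero was known when there is a simple module
of the given dimension (Crawley-Boevey \cite{CB1}), for multiples of the
minimal imaginary root (Gan and Ginzburg \cite{GG}, Craw and Yamagishi
\cite{CY}), when the moment map is flat (Zhou \cite{Z}), and for unframed
$ADE$ quivers (Bertsch and Gammelgaard \cite{BG}). The general case is
raised as an open question in \cite{Z}; see also \cite{BG}, where it is
shown that $Z_{D,V,\lambda}$ can be non-reduced. Corollary \ref{Stability}
answers the question for all stability parameters.

One point is left open. If $\charac k>0$ and $Z_{D,V,\lambda}$ has excess
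dimension, we do not know whether $\fN_{D,V,\lambda}$ can have nilpotents.
In that case our results concern Nakajima's variety only.

\subsection{}
Section \ref{DetSection} introduces the ring of determinants and proves the
key identity, Proposition \ref{Drop}. Section \ref{CISection} treats
complete intersections and affine quivers. Theorem \ref{Reduced} is proved
in Section \ref{ProofSection}, and Theorems \ref{Immersion} and
\ref{Fibers} in Section \ref{VarietiesSection}.

\subsection{}
The induction in Section \ref{ProofSection} follows the proof of
Crawley-Boevey's decomposition theorem \cite{CB2}, which is about varieties
in characteristic zero, and our slice is the one constructed in \cite{CB3}.
Our task is to carry out these steps with the scheme structure and in any
characteristic. The use of good filtrations on complete intersections goes
back to Donkin \cite{D1}.

\section{Determinants and the preprojective algebra}\label{DetSection}

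Until Section \ref{VarietiesSection} we take $D=0$.

\subsection{Roots}\label{Roots}
Let $\alpha=\dim V$ and $|\alpha|=\sum\alpha_i$. Put $N=N_{0,V}$,
$G=GL(V)$ and $\fg=\bigoplus_i\End V_i$, and let $\mu:N\to\fg$ be the
moment map $\mu(x)=x(\theta)$. It takes values in the subspace $\fg_0$ of
elements of total trace zero. We write
\[
S(\alpha)=k[\mu^{-1}(\lambda)]^G ,\qquad \fN(\alpha)=\Spec S(\alpha).
\]
The $k$-points of $\fN(\alpha)$ are the classes of semisimple
$\Pi^\lambda$-modules of dimension $\alpha$ \cite{K}. The expected
dimension of $\mu^{-1}(\lambda)$ is $\dim N-\dim\fg_0$.

Let $\epsilon_i$ be the coordinate vectors of $\mathbb Z^I$, and put
\[
(\alpha,\beta)=2\alpha\cdot\beta-\sum_{a\in\oQ}\alpha_{t(a)}\beta_{h(a)},
\qquad \pp(\alpha)=1-\tfrac12(\alpha,\alpha).
\]
Real roots have $\pp=0$ and imaginary roots have $\pp>0$. The
\emph{fundamental region} consists of the non-zero $\alpha\in\mathbb N^I$
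with connected support and $(\alpha,\epsilon_i)\le0$ for all $i$. Its
elements are imaginary roots. Let $\Sigma_\lambda$ be the set of positive
roots $\alpha$ orthogonal to $\lambda$ such that
$\pp(\alpha)>\sum\pp(\beta_s)$ whenever $\alpha=\sum\beta_s$ is a sum of
two or more positive roots orthogonal to $\lambda$.

We use Theorems 1.1, 1.2 and 8.1 of \cite{CB1} in the following form. They
hold in any characteristic.
\begin{enumerate}
\item[(C1)] The scheme $\mu^{-1}(0)$ has the expected dimension if and only
if $\pp(\alpha)\ge\sum\pp(\beta_s)$ for every decomposition
$\alpha=\sum\beta_s$ into positive roots.
\item[(C2)] A simple $\Pi^\lambda$-module of dimension $\alpha$ exists if
and only if $\alpha\in\Sigma_\lambda$. In this case $\mu^{-1}(\lambda)$ is
reduced and irreducible, it has the expected dimension
$\alpha\cdot\alpha-1+2\pp(\alpha)$, and its general point is simple.
\item[(C3)] Let $\alpha\notin\Sigma_0$ lie in the fundamental region and
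have support $I$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $Q$ is affine and $\alpha$ is a multiple of its minimal
imaginary root $\delta$.
\item[(ii)] $I=I'\sqcup I''$, a single arrow joins $I'$ to $I''$, its ends
are $j\in I'$ and $o\in I''$, and $\alpha_j=\alpha_o=1$.
\item[(iii)] $I=I'\sqcup I''$, a single arrow joins $I'$ to $I''$, its ends
are $j\in I'$ and $o\in I''$, and $\alpha_j=1$. The subquiver on $I''$ is
affine with extending vertex $o$, and $\alpha|_{I''}$ is a multiple of
$\delta$.
\end{enumerate}
\end{enumerate}
The quiver with one vertex and one loop counts as affine. The orbit of a
simple module has dimension $\alpha\cdot\alpha-1$. So by (C2) a real root
in $\Sigma_\lambda$ carries exactly one simple module, and an imaginary one
carries infinitely many.

\subsection{Determinants}\label{Determinants}
Let $A$ be a quotient of the path algebra of a quiver and let $C$ be a
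commutative $k$-algebra. A $C$-valued \emph{determinant} of $A$ of
dimension $\alpha$ is a family of multiplicative maps
$\Delta:A\otimes C'\to C'$, natural in the commutative $C$-algebra $C'$,
such that $\Delta(\sum t_ie_i)=\prod t_i^{\alpha_i}$ for $t_i\in C'$. It is
a homogeneous polynomial law of degree $n=|\alpha|$. The functor of
determinants is represented by a quotient of the abelianized divided power
$\Gamma^n(A)$, see \cite[\S1]{Ch}.

For a cycle $c$ let $\sigma_r(c)$ be the coefficient of $t^r$ in
$\det(1+t\,x(c))$. It is unchanged when $c$ is rotated. We use two results
from invariant theory.
\begin{itemize}
\item
The invariants of representations of any quiver are generated by the
functions $\sigma_r(c)$ (Donkin \cite{D3}).
\item
Determinants of degree $n$ of a finitely generated free algebra are
represented by the ring of $GL_n$-invariants of the corresponding tuples of
$n\times n$ matrices (Donkin, Zubkov, Vaccarino; see \cite{V}).
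\end{itemize}
The following lemma is a form of Zubkov's theorem \cite{Zu}. We derive it
from the free case. The proof applies to any quiver, doubled or not.

\begin{lemma}
The ring $k[N]^G$, with the determinant $f\mapsto\det x(f)$, represents the
determinants of $k\oQ$ of dimension $\alpha$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the representing ring. The map $\Lambda\to k[N]^G$ is
surjective by Donkin's theorem. We show that it is injective.

Let $F$ be the free algebra on letters $z$ and $\xi_a$, $a\in\oQ$. Let $X$
be its space of representations in $k^n$, and put $\Lambda_F=k[X]^{GL_n}$.
Choose distinct $c_i\in k$. Consider factorizations $\prod_i\chi_i(t)$ of
the characteristic polynomial of $z$ in which $\chi_i$ is monic of degree
$\alpha_i$ and the polynomials $(t-c_i)\chi_i$ are pairwise comaximal. They
are classified by an \'etale $\Lambda_F$-algebra $\Lambda'$. Choose
$\eta_i\in\Lambda'[t]$ with $\eta_i\equiv\delta_{ij}$ modulo
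$(t-c_j)\chi_j$ for all $j$.

Put $B=k[X]\otimes_{\Lambda_F}\Lambda'$. It contains $\Lambda'$ by
flatness. By the Cayley--Hamilton theorem, the formulas
\[
e_i\mapsto\eta_i(z),\qquad a\mapsto\eta_{h(a)}(z)\,\xi_a\,\eta_{t(a)}(z)
\]
define a representation of $k\oQ$ in $B^n$, in which $e_iB^n$ is projective
of rank $\alpha_i$. Its determinant gives a map $\Lambda\to B$. This map
factors through $k[N]^G$, as one sees by choosing local bases, and it takes
values in $\Lambda'$.

Now pull the universal determinant back along $F\to k\oQ$,
$z\mapsto\sum c_ie_i$, $\xi_a\mapsto a$, and take
$\chi_i=(t-c_i)^{\alpha_i}$. This defines a map $\Lambda'\to\Lambda$. Since
$\eta_i(\sum c_je_j)=e_i$, the composition $\Lambda\to\Lambda'\to\Lambda$
is the identity. Hence $\Lambda\to B$ is injective, and so is
$\Lambda\to k[N]^G$.
\end{proof}

\subsection{The ring of determinants}\label{RingR}
Put $Y=N\times\fg$, with coordinates $(x,y)$, and define
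\[
R(\alpha)=k[N]^G/J,\qquad
J=\{\,F(x,\mu(x)-\lambda)-F(x,0)\mid F\in k[Y]^G\,\}.
\]
If $\fa$ and $\fb$ are the ideals of the subschemes $y=0$ and
$y=\mu(x)-\lambda$ of $Y$, then $J$ is the image of $\fb^G$ in
$k[Y]^G/\fa^G=k[N]^G$. Thus
\begin{equation}\label{RandS}
R(\alpha)=k[Y]^G/(\fa^G+\fb^G),\qquad
S(\alpha)=\bigl(k[Y]/(\fa+\fb)\bigr)^G ,
\end{equation}
and there is a natural map $R(\alpha)\to S(\alpha)$. We record four
properties.

\emph{The ring $R(\alpha)$ represents the determinants of $\Pi^\lambda$ of
dimension $\alpha$.} Indeed, $Y$ is the representation space of $\oQ$ with
an extra loop $y_i$ at each vertex. The path algebra of this quiver has two
maps to $k\oQ$, given by $y_i\mapsto0$ and
$y_i\mapsto e_i(\theta-\lambda)$. Two elements of $k\oQ$ agree in
$\Pi^\lambda$ exactly when they are the two images of one element. So a
determinant factors through $\Pi^\lambda$ if and only if its two pull-backs
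agree. By Lemma \ref{Determinants} this means that it kills $J$.

\emph{Block determinants are defined.} Let $\mathbf i=(i_1,\dots,i_r)$ be a
list of vertices, with repetitions allowed. Let $U$ be a matrix with
entries $U_{st}\in e_{i_s}\Pi^\lambda e_{i_t}\otimes C'$. A lift of $U$ to
$k\oQ$ acts on $\bigoplus_s V_{i_s}$, and its determinant lies in
$k[N]^G\otimes C'$. The image $\det U\in R(\alpha)\otimes C'$ does not
depend on the lift, by the definition of $J$. These determinants inherit
all identities of ordinary determinants, such as $\det(1+UU')=\det(1+U'U)$
for rectangular $U$, $U'$.

\emph{The map $\fN(\alpha)\to\Spec R(\alpha)$ is bijective on points with
values in an algebraically closed field.} A point of $\Spec R(\alpha)$ is a
semisimple $k\oQ$-module on which $\det(1+tg)=1$ for all $g$ in the ideal
$(\theta-\lambda)$. This ideal then acts by nilpotent operators, hence by
zero.

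\emph{Arrows can be deleted.} Let $Q'$ be obtained from $Q$ by deleting
some arrows. Then $R(Q,\alpha)\to R(Q',\alpha)$ is surjective, and its
kernel is generated by the $\sigma_r(c)$, $r\ge1$, for the cycles $c$
containing a deleted arrow or its reverse. For the rings $k[N]^G$ this
holds because monomials in the $\sigma_r(c)$ span and are homogeneous in
each arrow. Restriction is also surjective on $k[Y]^G$, so it maps $J$ onto
the corresponding ideal for $Q'$.

\subsection{Removing a simple module}\label{Drop}
For varieties in characteristic zero the next statement is
\cite[Lemma 2.3]{CB2}, where it is attributed to Maffei.

\begin{proposition}
Let $\lambda=0$ and $(\alpha,\epsilon_i)>0$. Then adding the
one-dimensional module at $i$ induces an isomorphism
$R(\alpha)\simeq R(\alpha-\epsilon_i)$.
\end{proposition}

\begin{proof}
There is no loop at $i$. Let $\mathbf w$ be the list of the tails of the
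arrows of $\oQ$ ending at $i$, and let $w$ be the sum of the corresponding
dimensions. The hypothesis says that $2\alpha_i>w$. The relation at $i$
reads $uv=0$, where $u$ is the row of arrows ending at $i$ (with signs) and
$v$ is the column of their reverses. Put $X=vu$. Then
\begin{equation}\label{SquareZero}
X^2=0,\qquad \det(1+\tau X)=\det(1+\tau uv)=1 .
\end{equation}
Let $\varepsilon:\Pi^0\to k$ be the character of the one-dimensional module
at $i$. We claim that
\begin{equation}\label{Vanishing}
\det g=0\quad\text{for all } g\in(\ker\varepsilon)\otimes C'.
\end{equation}

View $g$ as a block matrix, the first block being $i$ and the second the
list of all other vertices. The element $g$ has no $e_i$-term, so
\[
g=\begin{pmatrix}uF_{11}v&uF_{12}\\ F_{21}v&F_{22}\end{pmatrix}
\]
for some matrices $F_{st}$. Hence $\det g$ is the coefficient of
$t^{\alpha_i}$ in
\[
\phi(t)=
\det\begin{pmatrix}1+tuF_{11}v&uF_{12}\\ tF_{21}v&F_{22}\end{pmatrix}
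=\det\begin{pmatrix}1+tF_{11}X&F_{12}\\ tF_{21}X&F_{22}\end{pmatrix}.
\]
The second equality is $\det(1+UU')=\det(1+U'U)$ with $U=\diag(u,1)$.

Introduce the block columns $U_0=\binom10$, $U_1=\binom{F_{11}}{F_{21}}$,
$U_2=\binom{F_{12}}{F_{22}}$, and put
\[
\Phi(s_1,s_2,t_1,t_2)=
\det\bigl(\,s_1U_0+s_2U_1+(t_1U_0+t_2U_1)X\ \big|\ U_2\,\bigr).
\]
This is a form of degree $w$, and $\phi(t)=\Phi(1,0,0,t)$. Multiply the
matrix on the right by $\diag(1+\tau X,1)$. By \eqref{SquareZero} we get
\[
\Phi(s_1,s_2,t_1+\tau s_1,t_2+\tau s_2)=\Phi(s_1,s_2,t_1,t_2).
\]
The same identity holds for the component $\Phi_j$ of degree $j$ in
$(t_1,t_2)$. Taking $\tau=-t_1/s_1$ gives
\[
s_1^j\,\Phi_j=(s_1t_2-s_2t_1)^j\,\Phi_j(s_1,s_2,0,1).
\]
The coefficient of $t_1^j$ shows that $s_1^j$ divides
$\Phi_j(s_1,s_2,0,1)$, which is a form of degree $w-j$. So $\Phi_j=0$ for
$2j>w$. The case $j=\alpha_i$ is \eqref{Vanishing}.

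Now let $\Delta$ be any determinant of dimension $\alpha$. We have
$\Pi^0=ke_i\oplus\ker\varepsilon$, and by \eqref{Vanishing} the polynomial
$\Delta(te_i+g)$ is divisible by $t$. Thus $\Delta=\varepsilon\Delta'$ for
a unique polynomial law $\Delta'$. It is multiplicative, as one checks on
$te_i+g$ and $t'e_i+g'$ with indeterminates $t$ and $t'$, and it has
dimension $\alpha-\epsilon_i$. So $\Delta'\mapsto\varepsilon\Delta'$ is an
isomorphism of functors.
\end{proof}

If the form $(\ ,\ )$ is positive definite, every $\alpha\ne0$ has
$(\alpha,\epsilon_i)>0$ for some $i$. Therefore
\begin{equation}\label{Dynkin}
R(\alpha)=k\quad\text{if $\lambda=0$ and all components of $Q$ are of type
$ADE$.}
\end{equation}

\noindent\textbf{Remark.} Type $D_4$ shows why bad primes do no harm. Let
$c_1,c_2,c_3$ be the cycles of length two at the central vertex, so that
$c_1+c_2+c_3=0$ and all $\sigma_r(c_s)$ vanish. In characteristic $2$ the
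cycle $c_1c_2$ is not a sum of commutators. Its trace vanishes all the
same, because it equals
$\sigma_1(c_1)\sigma_1(c_2)+\sigma_2(c_1)+\sigma_2(c_2)-\sigma_2(c_3)$.

\section{Complete intersections and affine quivers}\label{CISection}

\subsection{Good filtrations}\label{Good}
Call a $G$-module \emph{good} if it has a good filtration. Good modules
have no higher cohomology. Tensor products of good modules are good, and so
is the quotient of a good module by a good submodule \cite[II.4]{J}. The
coordinate ring of a direct sum of modules $\Hom(V_i,V_j)$ is good
\cite{D3}.

\begin{proposition}
Suppose that $\mu^{-1}(\lambda)$ has the expected dimension. Then
$R(\alpha)=S(\alpha)$. If moreover $\lambda=0$, the Hilbert series of this
ring does not depend on $k$.
\end{proposition}

\begin{proof}
We may assume $\alpha\neq0$, and we have $\lambda\cdot\alpha=0$. Put
$E=\fg_0^*$ and $B=k[N\times\fg_0]$. The exact sequences
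\[
0\to\Sym^{r-1}\fg^*\to\Sym^r\fg^*\to\Sym^rE\to0
\]
show that $\Sym^rE$ and $B$ are good, and that $k[Y]^G\to B^G$ is
surjective. So \eqref{RandS} remains true with $B$ in place of $k[Y]$. Let
$\fa$ and $\fb$ now denote the corresponding ideals of $B$.

For $i\ge1$ the bar complex of $\Sym E$ gives a resolution
\[
0\to\textstyle\bigwedge^iE\to E^{\otimes i}\to\dots\to\Sym^iE\to0
\]
by $i$ terms, each a sum of tensor products of symmetric powers. These
terms are good. Hence for $i,j\ge1$ the $G$-cohomology of
$\bigwedge^iE\otimes B$ vanishes above degree $i-1$, and that of
$\bigwedge^iE\otimes\bigwedge^jE\otimes B$ vanishes above degree $i+j-2$.

Each of $\fa$ and $\fb$ has a Koszul resolution with
$\bigwedge^iE\otimes B$ in degree $1-i$, $i\ge1$. So $\fa$ and $\fb$ have
no higher cohomology. Let $K$ be the tensor product over $B$ of the Koszul
resolutions of $B/\fa$ and $B/\fb$. It has
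$\bigwedge^iE\otimes\bigwedge^jE\otimes B$ in degree $-i-j$. The terms with
$ij=0$ form a subcomplex $K'$ quasi-isomorphic to $\fa\oplus\fb\to B$. The
hypercohomology of $K/K'$ vanishes in degrees $\ge-1$. Therefore
\begin{equation}\label{Derived}
\mathbb H^0(G,K)=B^G/(\fa^G+\fb^G)=R(\alpha),\qquad
\mathbb H^{>0}(G,K)=0 .
\end{equation}

The complex $K$ is quasi-isomorphic to the Koszul complex of $\mu-\lambda$
on $k[N]$. By hypothesis the latter resolves $k[\mu^{-1}(\lambda)]$. So
$R(\alpha)=S(\alpha)$, and $k[\mu^{-1}(\lambda)]$ has no higher cohomology.

If $\lambda=0$, the dimension of each graded piece of $S(\alpha)$ is thus
an Euler characteristic of $G$-cohomology. It is determined by the
character of the Koszul complex, which is independent of $k$. By (C1) the
hypothesis is independent of $k$ as well.
\end{proof}

\noindent\textbf{Remark.} The proof of \eqref{Derived} does not use the
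hypothesis on the dimension. Thus $R(\alpha)$ is always the degree zero
part of the invariants of the derived fiber of $\mu$.

\subsection{Affine quivers}\label{Affine}
Let $Q$ be affine with extending vertex $o$, and let $\lambda=0$. The
definition of $\Sigma_0$ shows that it consists of $\delta$ and the
$\epsilon_i$. So $S(\delta)=R(\delta)$ is reduced, by (C2) and Proposition
\ref{Good}. Let $Q^+$ be obtained by joining a new vertex $\infty$ to $o$
by one arrow. Setting the new arrows to zero and forming direct sums gives
graded homomorphisms
\begin{equation}\label{Chain}
R(Q^+,(1,m\delta))\to R(m\delta)\to S(m\delta)_{\red}\to
\bigl(S(\delta)^{\otimes m}\bigr)^{\mathfrak S_m}.
\end{equation}

\begin{proposition}
All the maps in \eqref{Chain} are isomorphisms.
\end{proposition}

\begin{proof}
The first map is surjective by \ref{RingR}. The last one is injective,
since every semisimple module of dimension $m\delta$ is a sum of $m$
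modules of dimension $\delta$. So it suffices to show that the composition
is bijective.

Since $\delta_o=1$, the action on $V_o$ defines a graded homomorphism
$e_o\Pi^0e_o\to R(\delta)$. Divide $R(\delta)$ by the ideal generated by
the positive part of the image. By \ref{RingR} this amounts to deleting the
arrows at $o$, so the quotient is $k$ by \eqref{Dynkin}. By the graded
Nakayama lemma the homomorphism is surjective.

Let $f_1,\dots,f_r\in e_o\Pi^0e_o$ have images $\bar f_s$ in
$R(\delta)=S(\delta)$. The composition \eqref{Chain} sends the determinant
of $\sum t_sf_s$ on $V_o$ to $(\sum t_s\bar f_s)^{\otimes m}$. The
coefficients of such polynomials span the symmetric tensors. Hence the
composition is surjective.

It remains to compare Hilbert series. For $\gamma\in\mathbb N^I$ we have
$\pp(1,\gamma)=\gamma_o-\frac12(\gamma,\gamma)\le\gamma_o$, with equality
for $\gamma=m\delta$. For a positive root $\gamma$ of $Q$ we have
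$\pp(\gamma)\le\gamma_o$. By (C1) the zero fiber for $(1,m\delta)$ has the
expected dimension. By Proposition \ref{Good}, the Hilbert series of both
ends of \eqref{Chain} are independent of $k$, so we may take $k=\mathbb C$.

Over $\mathbb C$ the zero fiber for $(1,m\delta)$ is reduced, by Gan and
Ginzburg \cite[\S1 and Theorem 3.3.3]{GG}. Every semisimple module of this
dimension has the one-dimensional module at $\infty$ as a summand
\cite[Lemmas 5.3 and 5.4]{CB2}. So the composition is injective over
$\mathbb C$ (cf.\ \cite[Proposition 3.1]{CY}), and the two series agree.
\end{proof}

\section{Proof of Theorem \ref{Reduced}}\label{ProofSection}

\subsection{}
Part (a) of the theorem is the assertion that
\begin{equation}\label{Goal}
R(\alpha)\to S(\alpha)_{\red}\quad\text{is an isomorphism.}
\end{equation}
We prove it first for $\lambda=0$ and then reduce the general case to this
one.

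\subsection{The case $\lambda=0$}\label{LambdaZero}
We use induction on $|\alpha|$ plus the number of arrows. The case
$\alpha=0$ is trivial, and vertices with $\alpha_i=0$ can be discarded. If
$Q$ is disconnected, both rings in \eqref{Goal} are tensor products over
the components. So assume that $Q$ is connected and that $\alpha$ has
support $I$.

Suppose that adding a simple module or deleting an arrow induces an
isomorphism $R\to R'$, where the smaller data satisfy \eqref{Goal}. Then
\eqref{Goal} holds for $R$. Indeed, by \ref{RingR} the map
$\Spec S'\to\Spec S$ is surjective on $k$-points. So
$S_{\red}\to S'_{\red}$ is injective, while the composition
$R\to S_{\red}\to S'_{\red}$ is bijective.

By Proposition \ref{Drop} we may therefore assume that $\alpha$ is in the
fundamental region. If $\alpha\in\Sigma_0$, then \eqref{Goal} follows from
(C2) and Proposition \ref{Good}. In case (i) of (C3) it follows from
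Proposition \ref{Affine}.

In cases (ii) and (iii), let $a:j\to o$ be the arrow of $\oQ$ going from
$I'$ to $I''$, and let $a^*$ be its reverse. We claim that
\begin{equation}\label{Bridge}
x(a^*fa)=0\ \text{ in } R(\alpha)
\end{equation}
for every path $f$ from $o$ to $o$ inside $I''$. The left side is a
$1\times1$ matrix.

Let $Q'$ consist of the subquiver on $I''$, the vertex $j$, and the arrow
joining them. Its moment map has the components $\mu_i$ for $i\in I''$ and
the component $-\sum_{i\in I''}\Tr\mu_i$ at $j$. This is an equivariant
linear function of $\mu$. Hence forgetting the other arrows induces a map
$R(Q')\to R(Q)$, and it suffices to prove \eqref{Bridge} for $Q'$. In case
(ii) we have $x(a^*fa)=x(f)\,x(a^*a)$, and $a^*a=0$ is the relation at $j$.
In case (iii), $x(a^*fa)$ is killed by the first map in \eqref{Chain},
which is injective. This proves the claim.

A cycle $c$ containing $a$ or $a^*$ can be rotated to start at $j$. Then
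$\sigma_r(c)=0$ for $r>1$, and $\sigma_1(c)$ is a product of scalars, one
of which has the form \eqref{Bridge}. By \ref{RingR}, deleting the arrow
does not change $R(\alpha)$. This completes the induction.

\subsection{Slices}\label{Slice}
We use Luna's fundamental lemma, which holds in any characteristic
\cite[Theorem 6.2]{BR}. Let $\psi:X\to X'$ be an equivariant map of smooth
affine varieties acted on by a reductive group. Suppose that $\psi$ is
\'etale at $\xi$, that the orbits of $\xi$ and $\psi(\xi)$ are closed, and
that $\psi$ is injective on the orbit of $\xi$. Then, over a neighborhood
of the image of $\xi$, the induced map of quotients is \'etale and $\psi$
is its base change.

Let $x\in\mu^{-1}(\lambda)$ be semisimple. Write
$V=\bigoplus_sM_s\otimes U_s$ with pairwise non-isomorphic simple modules
$M_s$, and put $\beta_s=\dim M_s$ and $m=(\dim U_s)_s$.

\begin{proposition}
There is a quiver $\hat Q$ with vertices $s$ such that
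\begin{equation}\label{LocalForm}
(\epsilon_s,\epsilon_t)_{\hat Q}=(\beta_s,\beta_t),
\end{equation}
and such that, \'etale locally on the target, the morphism
$\fN(\alpha)\to\Spec R(\alpha)$ at $x$ is isomorphic to the corresponding
morphism for $(\hat Q,m)$ and the parameter $0$ at the origin.
\end{proposition}

\begin{proof}
The stabilizer of $x$ is $H=\prod GL(U_s)$, the group of units of the
semisimple algebra $\fh=\prod\End U_s$. Both $N$ and $\fg$ are
$\fh$-bimodules. The alternating form
$\omega(u,v)=\sum_{a\in Q}\Tr(u_av_{a^*}-u_{a^*}v_a)$ on $N$ satisfies
\begin{gather*}
\omega(gu,v)=\omega(u,vg),\qquad \Tr(g\mu(u))=\omega(gu,u),\\
\Tr(g\,d\mu_x(u))=\omega([g,x],u)
\end{gather*}
for $g\in\fg$. So $d\mu_x$ has image $\fh^\perp$ and kernel $T^\perp$,
where $T=[\fg,x]$. Moreover $T\subset T^\perp$, because $\mu(x)$ is
central.

Write $N=\bigoplus\Hom(U_s,U_t)\otimes N_{st}$. Then $\omega$ is the
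product of the trace pairing and a non-degenerate alternating form on
$\bigoplus N_{st}$ which pairs $N_{st}$ with $N_{ts}$. Working in these
multiplicity spaces, we find a decomposition into bimodules
\[
N=T\oplus W\oplus T',\qquad T^\perp=T\oplus W,
\]
with $T'$ isotropic and orthogonal to $W$. A Darboux basis of
$\bigoplus W_{st}$ identifies $W$ with the space of representations of
dimension $m$ of the double of a quiver $\hat Q$. Its moment map
$\hat\mu:W\to\fh^*$ is given by $\hat\mu(w)(h)=\omega(hw,w)$. We have
$\dim T_{st}=\dim T'_{st}=\beta_s\cdot\beta_t-\delta_{st}$. Hence
$\dim W_{st}=2\delta_{st}-(\beta_s,\beta_t)$, which is \eqref{LocalForm}.

Choose a bimodule complement to $\fh^\perp$ in $\fg$, and identify it with
$\fh^*$ by the trace form. For $w\in W$ and $u\in T'$ the formulas above
give
\[
\mu(x+w+u)-\lambda=(\hat\mu(w),\nu(w,u))\in\fh^*\oplus\fh^\perp ,
\]
where $d\nu_0$ vanishes on $W$ and maps $T'$ isomorphically onto
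$\fh^\perp$. Apply the fundamental lemma at the base points to the two maps
\begin{align*}
G\times^H(W\times T'\times\fg)&\to Y, &
[g,w,u,y]&\mapsto g(x+w+u,y),\\
W\times T'\times\fg&\to W\times\fh^\perp\times\fg, &
(w,u,y)&\mapsto(w,\nu(w,u),y).
\end{align*}
Invariants commute with flat base change, and hence so do both
constructions in \eqref{RandS}. We may therefore compute them for the group
$H$, the space $W\times\fh^\perp\times\fg$ with coordinates $(w,l,y)$, and
the subschemes $y=0$ and $y=(\hat\mu(w),l)$.

These subschemes intersect in $\hat\mu^{-1}(0)$, which gives
$S(\hat Q,m)$. The other ring is the quotient of $k[W\times\fh^\perp]^H$ by
the elements $F(w,l,\hat\mu(w),l)-F(w,l,0,0)$ with $F$ invariant. Among
them are $f(w,l)-f(w,0)$ for all invariants $f$. So we may set $l=0$, and
the quotient is $R(\hat Q,m)$.
\end{proof}

\subsection{End of the proof}\label{EndProof}
Passing to the reduced scheme commutes with \'etale base change, and every
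$k$-point of $\Spec R(\alpha)$ comes from a semisimple module. So
\ref{LambdaZero} and Proposition \ref{Slice} prove \eqref{Goal} for all
$\lambda$.

The map $R(\alpha)\to S(\alpha)$ is surjective if $\charac k=0$, by linear
reductivity. It is also surjective if the fiber has the expected dimension,
by Proposition \ref{Good}. In both cases \eqref{Goal} shows that
$S(\alpha)$ is reduced. This proves (b) for $D=0$.

For general $D$ we use Crawley-Boevey's trick \cite[\S1]{CB1}. Let
$Q_\infty$ be obtained from $Q$ by adding a vertex $\infty$ and $\dim D_i$
arrows $\infty\to i$ for each $i$. Take the dimension vector $(1,\dim V)$
and put $\lambda_\infty=-\lambda\cdot\dim V$. The columns of $p$ and the
rows of $-q$ represent the new arrows and their reverses. The relation at
$\infty$ follows from the others by taking traces. Thus
$Z_{D,V,\lambda}$ is the moment map fiber for $Q_\infty$, and
$\fN_{D,V,\lambda}=\fN(1,\dim V)$. This completes the proof. \qed

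\subsection{Stability parameters}\label{Stability}

\begin{corollary}
If $\charac k=0$, then the GIT quotient $\mu^{-1}(\lambda)\git_\zeta G$ is
reduced and normal for every quiver, dimension vector, parameter $\lambda$
and stability parameter $\zeta$.
\end{corollary}

\begin{proof}
A point of the quotient is represented by a direct sum $x$ of stable
modules \cite{K}. The orbit of $x$ is closed in the affine open subset of
$N$ defined by a semi-invariant not vanishing at $x$. The proof of
Proposition \ref{Slice} applies on this subset, with stable modules in
place of simple ones (cf.\ \cite{BS,Z}). So the quotient is \'etale locally
an affine quiver scheme. That scheme is reduced by Theorem \ref{Reduced},
and affine quiver varieties are normal by \cite[Theorem 1.1]{CB3}.
\end{proof}

\section{Quiver Varieties}\label{VarietiesSection}

\subsection{Framing}
Let $A$ be the deformed preprojective algebra of the quiver $Q_\infty$ from
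\ref{EndProof}, and put $e=e_\infty$. Then $A/AeA=\Pi^\lambda$. By Theorem
\ref{Reduced}, the ring $R=k[\fN^{\red}_{D,V,\lambda}]$ represents the
determinants of $A$ of dimension $(1,\dim V)$.

The action on the line at $\infty$ defines a homomorphism $\chi:eAe\to R$.
Cycles at $\infty$ are products of cycles with no intermediate visit to
$\infty$. Up to sign, the values of $\chi$ on the latter are the matrix
entries of the operators $q\,x(f)\,p$. Therefore
\[
B:=\chi(eAe)\subset R\quad\text{is the image of }\vartheta^*.
\]
A semisimple $A$-module of dimension $(1,\dim V)$ has the form
$M_\infty\oplus M'$, where $M_\infty$ is simple with $eM_\infty\ne0$ and
$M'$ is a $\Pi^\lambda$-module. Its image under $\vartheta$ does not depend
on $M'$.

\subsection{Proof of Theorem \ref{Fibers}}\label{FiberProof}
Fix a point $M_\infty\oplus M'$, and let $V'$ be the space underlying $M'$.
Let $\Delta_\infty$ be the determinant of $M_\infty$, and let
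$\chi_\infty:eAe\to k$ be its character. A $C$-point of the fiber through
our point is a $C$-valued determinant $\Delta$ on which $\chi$ specializes
to $\chi_\infty$. We show that $\Delta'\mapsto\Delta_\infty\Delta'$ is a
bijection from the determinants of $\Pi^\lambda$ of dimension $\dim V'$ to
these points. By Theorem \ref{Reduced}(a) this identifies the fiber with
$\fN^{\red}_{0,V',\lambda}$.

A product $\Delta_\infty\Delta'$ clearly lies in the fiber. Conversely, let
$\Delta$ lie in the fiber. For $g=\sum_sf_sef'_s\in AeA\otimes C'$, the
identity $\det(1+UU')=\det(1+U'U)$ gives
\begin{equation}\label{Corner}
\Delta(1+g)=\det\bigl(\delta_{st}+\chi_\infty(ef'_sf_te)\bigr)
=\Delta_\infty(1+g).
\end{equation}
Let $\mathfrak m$ be the annihilator of $M_\infty$, and put
$K=\mathfrak m\cap AeA$. For $g\in K\otimes C'$ we have $\Delta(1+g)=1$ by
\eqref{Corner}. Since $1+tf$ is invertible modulo any power of $t$, it
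follows that $\Delta(1+tf+tg)=\Delta(1+tf)$ for all $f$. The top
coefficient gives $\Delta(f+g)=\Delta(f)$. So $\Delta$ factors through
$A/K$.

The ideal $\mathfrak m$ is maximal and does not contain $e$. Hence
\[
A/K=\End(M_\infty)\times\Pi^\lambda,\qquad
\Delta(f_1,f_2)=\Delta(f_1,1)\,\Delta(1,f_2).
\]
The first factor is $\det f_1$ by \eqref{Corner}, since $AeA$ maps onto
$\End(M_\infty)\times0$. The second is then a determinant $\Delta'$ of
$\Pi^\lambda$ of dimension $\dim V'$. It is determined by $\Delta$, which
proves the bijection.

Now let $Q$ be affine and $\lambda=0$. Apply Proposition \ref{Drop}
repeatedly, starting from $\dim V'$. We arrive at a vector $\gamma$ with
$(\gamma,\epsilon_i)\le0$ for all $i$, so $\gamma=m\delta$ for some
$m\ge0$. By Proposition \ref{Affine} the fiber is the $m$-th symmetric
power of $\fN(\delta)$. \qed

\subsection{Finite fibers}\label{Finite}
The following lemma concerns the unframed schemes of $Q$.

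\begin{lemma}
\textup{(a)} If $\beta$ is a positive imaginary root and
$\lambda\cdot\beta=0$, then $\fN(\beta)$ is infinite.

\textup{(b)} If $\fN(\gamma)$ is finite, then it has at most one point.
\end{lemma}

\begin{proof}
(a) Consider the decompositions of $\beta$ into one or more positive roots
orthogonal to $\lambda$. Among those that maximize the sum of the values of
$\pp$, take one with the most terms. All its terms lie in $\Sigma_\lambda$.
One of them is imaginary, because $\pp(\beta)>0$. Now use (C2).

(b) Suppose that there are two different semisimple modules $M$, $M'$ of
dimension $\gamma$. Cancelling common summands preserves the finiteness
hypothesis, so we may assume that they have none. By \eqref{LocalForm},
applied to a direct sum of two simple modules, the form $(\ ,\ )$ is
non-positive on the dimensions of non-isomorphic simple modules. Hence the
quiver $(\hat Q,m)$ of $M$ satisfies
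\[
(\epsilon_s,m)_{\hat Q}=(\beta_s,\dim M)=(\beta_s,\dim M')\le0
\quad\text{for all }s.
\]
So the restriction of $m$ to a component of $\hat Q$ is an imaginary root.
By (a) the variety of $(\hat Q,m)$ with parameter $0$ is infinite. Being a
cone, it has positive dimension at the origin. By Proposition \ref{Slice},
$\fN(\gamma)$ has positive dimension at $M$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Immersion}}
Clearly (a) implies (b). If (c) fails for a root $\beta$, fix a point $M''$
of $\fN_{D,V'',\lambda}$. By Lemma \ref{Finite}(a), the modules
$M''\oplus M'$ with $M'\in\fN(\beta)$ give infinitely many points in one
fiber. So (b) implies (c).

Assume (c). Then in every point $M_\infty\oplus M'$ the simple summands of
$M'$ have real roots as dimensions. By (C2) they are determined by their
dimensions. This remains true over any algebraically closed extension of
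$k$, so over such a field $M'$ is defined over $k$. It follows that the
fibers of $\vartheta$ are finite. By Theorem \ref{Fibers} and Lemma
\ref{Finite}(b), each non-empty fiber over a $k$-point is one reduced
point.

We claim that $R$ is integral over $B$. Consider the fraction fields of the
components of $\Spec R$. Their valuations over $k$ have finite rank, and an
integral closure is an intersection of valuation rings. So it suffices to
prove the following: if $\varphi:R\to\mathbb K$ is a $k$-homomorphism to a
field and $\mathcal O\subset\mathbb K$ is a valuation ring of finite rank
containing $\varphi(B)$, then $\mathcal O$ contains $\varphi(R)$. The case
of rank one implies the general case by induction on the rank: apply it to
the rank one localization of $\mathcal O$ and pass to the residue field.

So let $\mathcal O$ be the ring of integers of a non-archimedean absolute
value, which is trivial on $k$. We may assume that $\mathbb K$ is
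algebraically closed. Then $\varphi$ is given by a semisimple module
$M_\infty\oplus M'$ over $\mathbb K$. Let $c$ be a cycle. Its eigenvalues
on $M'$ lie in $k$.

Let $u$ span $eM_\infty$, and let $u^*$ be the functional defined by
$ev=u^*(v)u$. Since $M_\infty$ is simple, there are paths $f_t$ and $f'_s$
such that the vectors $f_tu$ form a basis of $M_\infty$ and the functionals
$u^*f'_s$ form a basis of its dual. All the numbers $u^*(f'_sc^nf_tu)$ lie
in $\varphi(B)\subset\mathcal O$. So the powers of $c$ on $M_\infty$ are
bounded, and its eigenvalues lie in $\mathcal O$. Hence
$\varphi(\sigma_r(c))\in\mathcal O$. The elements $\sigma_r(c)$ generate
$R$, so the claim follows.

Thus $R$ is a finite $B$-module. Every maximal ideal $\mathfrak n$ of $B$
lies under a maximal ideal of $R$, and $R/\mathfrak nR=k$ by the
description of the fibers. By Nakayama's lemma $B=R$, which is (a). \qed

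\end{document}
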